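\documentclass[reqno,a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\renewcommand{\subset}{\subseteq}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\setenumerate{label={(\alph*)},ref=(\alph*)}

\title[Wronskians and the homotopy sequence]{Wronskians and the homotopy sequence for regular singular stratified bundles}
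\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Battiston and Kindler proved that the homotopy sequence for regular singular stratified bundles is exact, by reducing to a theorem of dos Santos on arbitrary stratified bundles. We give a short direct proof, which does not use the theorem of dos Santos and recovers it in positive characteristic. The monodromy group of a fiber is normal because certain Wronskians vanish, and regular singularity descends because a logarithmic extension can be pushed forward.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:Y\to X$ be a smooth projective morphism of smooth connected varieties over an algebraically closed field $k$ of characteristic $p>0$, with geometrically connected fibers. For $y\in Y(k)$ and $x=f(y)$, Grothendieck \cite[X]{SGA1} showed that the sequence of \'etale fundamental groups
\[\pi_1(Y_x,y)\to\pi_1(Y,y)\to\pi_1(X,x)\to1\]
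is exact. Two Tannakian versions of this result concern us here.
\begin{itemize}
\item For the group schemes $\Pi$ classifying stratified bundles, exactness was proved by dos Santos \cite[Thm.~1]{dS15}, after partial results of Hai \cite{Hai}. The proof develops a theory of infinitesimal equivalence relations and of direct images of stratified schemes.
\item For the quotients $\Pi^{\rs}$ classifying regular singular stratified bundles, exactness was proved by Battiston and Kindler \cite{BK} under a log smoothness hypothesis. They combine the theorem of dos Santos with logarithmic principal parts, flat descent, the existence of locally free logarithmic extensions, and an exactness criterion for projective limits of algebraic groups.
\end{itemize}
The purpose of this article is to prove the second result without these tools. The terminology is recalled in Section~\ref{sec:strat}.

\begin{MainTheorem}[{\cite{BK}; see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}]
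Suppose that $f$ extends to a morphism $\bar f:\oY\to\oX$ of good partial compactifications, such that
\begin{enumerate}[label={\emph{(\roman*)}},ref={(\roman*)}]
\item\label{hyp:i} each generic point of $\oX\setminus X$ lies in the image of $\bar f$;
\item\label{hyp:ii} $\bar f$ is log smooth for the log structures given by the boundary divisors.
\end{enumerate}
Then the sequence
\begin{equation}\label{eq:pairs}
\Pi(Y_x,y)\to\Pi^{\rs}((Y,\oY),y)\to\Pi^{\rs}((X,\oX),x)\to1
\end{equation}
is fpqc exact. If $\oX$ is proper, then so is
\begin{equation}\label{eq:absolute}
\Pi(Y_x,y)\to\Pi^{\rs}(Y,y)\to\Pi^{\rs}(X,x)\to1.
\end{equation}
\end{MainTheorem}

The theorem follows formally from three statements.
\begin{enumerate}
\item\label{step:a} If $f^*F$ is regular singular, then so is $F$.
\item\label{step:b} The functor $f^*$ identifies stratified bundles on $X$ with the stratified bundles on $Y$ which are trivial on $Y_x$.
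\item\label{step:c} The image of $\Pi(Y_x,y)$ in $\Pi(Y,y)$ is normal.
\end{enumerate}
Statement \ref{step:a} is a case of \cite[Cor.~3.5]{BK}. As there, we lift logarithmic differential operators along $\bar f$, but we obtain the lifts straight from the definition of log smoothness and then simply apply $\bar f_*$. Statement \ref{step:b} is due to Hai \cite{Hai}, and we include a short version of his argument by formal functions.

The difficult statement is \ref{step:c}. From dos Santos we take the idea of looking at the lines fixed by $\Pi(Y_x,y)$ (see \cite[\S4]{dS15} and the exposition in \cite[\S2]{LP}). Our contribution is to show by linear algebra that $\Pi(Y,y)$ permutes these lines. A fixed line gives a linear relation among the Taylor series of finitely many algebraic sections, so their Wronskians vanish. Wronskians are algebraic tensors, so their vanishing is preserved by monodromy. Wronskians of divided power operators go back to Schmidt \cite{Sch}, and comparing algebraic sections with their jets along a formal leaf is familiar from \cite{Bost}. We know of no earlier use of them for the homotopy sequence.

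Section~\ref{sec:strat} contains definitions and a lemma on Taylor coefficients. Statements \ref{step:a}, \ref{step:b} and \ref{step:c} are proved in Sections~\ref{sec:log}, \ref{sec:fiber} and \ref{sec:normal}, and Section~\ref{sec:sequence} deduces the theorem.

\section{Stratified bundles and their Taylor expansions}\label{sec:strat}
Throughout, a \emph{variety} is a smooth, connected, separated $k$-scheme of finite type. For a variety $X$, we write $\sD_X$ for the sheaf of all differential operators relative to $k$.

\begin{Definition}
Let $X$ be a variety.
\begin{enumerate}
\item A \emph{stratified bundle} on $X$ is an $\cO_X$-coherent left $\sD_X$-module. These form a category $\Strat(X)$.
\item A \emph{good partial compactification} of $X$ is an open immersion into a variety $\oX$, whose complement $D_X$ is a strict normal crossings divisor. The operators preserving all powers of the ideal of $D_X$ form a subring $\sD_{\oX}(\log D_X)$ of $\sD_{\oX}$.
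\item A \emph{logarithmic extension} of $E\in\Strat(X)$ is a $\sD_{\oX}(\log D_X)$-module which is coherent and torsion-free over $\cO_{\oX}$ and restricts to $E$. If one exists, $E$ is \emph{$(X,\oX)$-regular singular}. If one exists for every $\oX$, then $E$ is \emph{regular singular}. The corresponding full subcategories are $\Strat^{\rs}((X,\oX))$ and $\Strat^{\rs}(X)$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:facts}
We use the following foundational facts. The last two serve only to set up the groups and maps in the Main Theorem.
\begin{enumerate}
\item Stratified bundles are locally free. For $x\in X(k)$, the fiber functor $E\mapsto E|_x$ identifies $\Strat(X)$ with the finite dimensional representations of an affine group scheme $\Pi(X,x)$ \cite[VI.1]{Saa}.
\item\label{fact:reduced} The group scheme $\Pi(X,x)$ is reduced \cite[Thm.~11]{dS07}.
\item The categories $\Strat^{\rs}((X,\oX))$ and $\Strat^{\rs}(X)$ are Tannakian subcategories closed under subquotients, so they define quotients $\Pi^{\rs}((X,\oX),x)$ and $\Pi^{\rs}(X,x)$ of $\Pi(X,x)$. They coincide if $\oX$ is proper \cite[Props.~4.5, 7.4, 7.5]{Kin}.
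\item\label{fact:pullback} Pullback along a smooth morphism $f:Y\to X$ maps $\Strat^{\rs}(X)$ to $\Strat^{\rs}(Y)$ \cite[Thm.~1.3]{KinPb}. If $f$ extends to $\oY\to\oX$, it maps $\Strat^{\rs}((X,\oX))$ to $\Strat^{\rs}((Y,\oY))$ \cite[\S4]{Kin}.
\end{enumerate}
\end{Remark}

Let $Z$ be a variety and let $q=(q_1,\dots,q_d)$ be \'etale coordinates vanishing at $z\in Z(k)$. Near $z$, the $\cO_Z$-module $\sD_Z$ has a basis of commuting operators $\partial_q^{(\alpha)}$, $\alpha\in\mathbb N^d$, with $\partial_q^{(\alpha)}(q^\beta)=\binom{\beta}{\alpha}q^{\beta-\alpha}$. For $E\in\Strat(Z)$ with fiber $V=E|_z$, the \emph{Taylor expansion} of a germ $s\in E_z$ is
\[\hat s=\sum_\alpha(\partial_q^{(\alpha)}s)(z)\,q^\alpha\in V[[q]].\]
The map $s\mapsto\hat s$ commutes with the $\partial_q^{(\alpha)}$. By the Leibniz rule it is $\cO_{Z,z}$-linear and compatible with tensor products. It is injective, because its completion is a map of free $k[[q]]$-modules which is the identity modulo $(q)$.

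\begin{Lemma}\label{lem:coeff}
For every $s\in E_z$, the coefficients of $\hat s$ span a $\Pi(Z,z)$-stable subspace of $V$.
\end{Lemma}
\begin{proof}
Let $s$ be defined on an open neighborhood $U$ of $z$. The local sections of $E$ whose restriction to $U$ lies in $\sD_Us$ form a coherent $\sD_Z$-submodule of $E$. Its fiber at $z$ is a subrepresentation of $V$, and it is spanned by the vectors $(\partial_q^{(\alpha)}s)(z)$.
\end{proof}

\section{Logarithmic smoothness and descent of regular singularity}\label{sec:log}
From now on $f$ and $\bar f$ are as in the Main Theorem. Since $f$ is smooth and proper with geometrically connected fibers, $f_*\cO_Y=\cO_X$, and this remains true after any base change. Moreover $\bar f^{-1}(X)=Y$: the dense open subset $Y$ of $\bar f^{-1}(X)$ is proper over $X$, hence closed.

We say that a differential operator $\tilde\theta$ on an open subset of $\oY$ \emph{lifts} an operator $\theta$ on $\oX$ if $\tilde\theta(\bar f^*a)=\bar f^*(\theta a)$ for all local functions $a$. By the definition of the pullback of $F\in\Strat(X)$, we then have
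\begin{equation}\label{eq:lift}
\tilde\theta(f^*s)=f^*(\theta s)\qquad\text{for all local sections $s$ of $F$.}
\end{equation}

\begin{Lemma}[{cf.\ \cite[Prop.~3.4]{BK}}]\label{lem:lift}
Locally on $\oY$, every local section of $\sD_{\oX}(\log D_X)$ lifts to a section of $\sD_{\oY}(\log D_Y)$.
\end{Lemma}
\begin{proof}
Take affine opens $\Spec A\subset\oX$ and $\Spec B\subset\bar f^{-1}(\Spec A)$, such that $A$ has coordinates $t_1,\dots,t_d$ with $D_X=V(t_1\cdots t_r)$, and $D_Y=V(h)$ for some $h\in B$. The operators $\delta^{(\beta)}=t_1^{\beta_1}\cdots t_r^{\beta_r}\partial_t^{(\beta)}$ form a basis of $\sD_{\oX}(\log D_X)$ \cite[\S3]{Kin}, so it suffices to lift those with $|\beta|\le n$, for each $n$.

Put $B'=B[\epsilon_1,\dots,\epsilon_d]/(\epsilon)^{n+1}$, and give $T=\Spec B'$ the log structure pulled back from $\Spec B$. The ring homomorphism
\[\rho:A\to B',\qquad a\mapsto\sum_{|\beta|\le n}\bar f^*(\delta^{(\beta)}a)\,\epsilon^\beta,\]
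sends $t_i$ to $\bar f^*(t_i)(1+\epsilon_i)$ for $i\le r$. As the $1+\epsilon_i$ are units, the same formula on the chart $t_1,\dots,t_r$ defines a morphism of log schemes $T\to\oX$. It agrees with $\bar f$ on the exact closed subscheme $\Spec B=V(\epsilon)$.

By the infinitesimal lifting property which defines log smoothness, the inclusion $\Spec B\to\oY$ extends to a morphism of log schemes $T\to\oY$ over $\oX$. (At each square-zero step the local extensions form a torsor under a coherent sheaf \cite[Prop.~3.9]{Kato}, and $T$ is affine.) We obtain a ring homomorphism
\[\tilde\rho=\sum_{|\beta|\le n}\tilde\delta^{(\beta)}\epsilon^\beta:B\to B'\]
extending $\rho$, with $\tilde\delta^{(0)}=\mathrm{id}$ and $\tilde\rho(h)\in hB'$. Since $\tilde\rho$ is multiplicative, $\tilde\delta^{(\beta)}$ is a differential operator of order at most $|\beta|$ which preserves every $h^jB$. It lifts $\delta^{(\beta)}$.
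\end{proof}

\begin{Proposition}\label{prop:descent}
Let $F\in\Strat(X)$. If $M$ is a logarithmic extension of $f^*F$ to $\oY$, then $\bar f_*M$ is a logarithmic extension of $F$ to $\oX$.
\end{Proposition}
\begin{proof}
The sheaf $\bar f_*M$ is quasi-coherent, and its restriction to $X$ is $f_*f^*F=F$. If $i:X\to\oX$ denotes the inclusion, then $\bar f_*M$ is the subsheaf of $i_*F$ consisting of those $s$ for which $f^*s$ lies in $M$. By Lemma~\ref{lem:lift} and \eqref{eq:lift}, it is stable under $\sD_{\oX}(\log D_X)$. It remains to prove coherence.

Choose a coherent reflexive extension $F'\subset i_*F$ of $F$. Let $\eta$ be a generic point of $D_X$, and let $A=\cO_{\oX,\eta}$, with uniformizer $t$ and fraction field $K$. By \ref{hyp:i} there is a point $\xi$ above $\eta$. Put $B=\cO_{\oY,\xi}$. Then $B\cap K=A$, because $t$ is not a unit in $B$. As $M_\xi$ is a finitely generated $B$-submodule of $B[1/t]\otimes_AF'_\eta$, it lies in $t^{-c}B\otimes_AF'_\eta$ for some $c$. In a basis of $F'_\eta$, the elements of $(\bar f_*M)_\eta$ therefore have coordinates in $K\cap t^{-c}B=t^{-c}A$.

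One $c$ works for the finitely many points $\eta$. Thus $\bar f_*M\subset F'(cD_X)$ in codimension one, and hence everywhere by reflexivity.
\end{proof}

\section{Stratified bundles near a fiber}\label{sec:fiber}
Choose coordinates $t$ on $X$ vanishing at $x$, and put $R=k[[t]]$, $\fm=(t)$ and $R_n=R/\fm^{n+1}$. Let $I$ be the ideal of $Y_x$ in $Y$. For $E\in\Strat(Y)$, write $V=E|_y$ and $E_n=E/I^{n+1}E$.

Near any point of $Y_x$ we can complete $t$ to coordinates $(t,u)$ on $Y$. The operators $\partial_u^{(\alpha)}$ are $\cO_X$-linear and induce the stratification of $E_0=E|_{Y_x}$. On such a chart, consider the expansion in the $t$-direction,
\[\tau_n:E_n\to E_0\otimes_kR_n,\qquad s\mapsto\sum_{|\beta|\le n}(\partial_t^{(\beta)}s)|_{Y_x}\otimes t^\beta.\]
It is well defined, since operators of order at most $n$ map $I^{n+1}E$ into $IE$. It is $R_n$-linear and induces the identity on the graded pieces $I^jE/I^{j+1}E=E_0\otimes_k\fm^j/\fm^{j+1}$, so it is bijective. At $y$ we choose $u$ vanishing at $y$. Expanding the coefficients of $\tau_n(s)$ in $u$ then gives $\hat s$ modulo $\fm^{n+1}$.

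The next lemma is the part of \cite[Prop.~1.5]{Gie} that we need.

\begin{Lemma}\label{lem:thicken}
Let $L\subset E_0$ be a stratified subbundle, and let $v$ be a horizontal global section of $E_0$.
\begin{enumerate}[label={\emph{(\alph*)}},ref={(\alph*)}]
\item\label{thick:a} The subsheaves $\tau_n^{-1}(L\otimes R_n)$ glue to $\cO_Y$-submodules $L_n\subset E_n$, and for $n\ge1$ there are exact sequences
\[0\to L\otimes_k\fm^n/\fm^{n+1}\to L_n\to L_{n-1}\to0.\]
\item\label{thick:b} The sections $\tau_n^{-1}(v\otimes1)$ glue to compatible global sections $v_n$ of $E_n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The operators $\partial_u^{(\alpha)}\partial_t^{(\beta)}$ with $|\alpha|+|\beta|\le n$ span $\sD_Y^{\le n}$. The $\partial_u^{(\alpha)}$ preserve $L$, and kill $v$ when $\alpha\ne0$. Hence, for a local section $s$ of $E_n$,
\begin{align*}
\tau_n(s)\in L\otimes R_n&\iff(\theta s)|_{Y_x}\in L&&\text{for all }\theta\in\sD_Y^{\le n},\\
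\tau_n(s)=v\otimes1&\iff(\theta s)|_{Y_x}=\theta(1)|_{Y_x}\,v&&\text{for all }\theta\in\sD_Y^{\le n}.
\end{align*}
The conditions on the right do not depend on the chart, and the first is preserved when $s$ is multiplied by a function. The exact sequences and the compatibility can be read off from $\tau_n$.
\end{proof}

\begin{Proposition}[{cf.\ \cite[\S\S2--3]{Hai}}]\label{prop:trivial}
The functor $f^*:\Strat(X)\to\Strat(Y)$ is fully faithful. Its essential image consists of the stratified bundles which are trivial on $Y_x$.
\end{Proposition}
\begin{proof}
As $f_*\cO_Y=\cO_X$, every $\cO_Y$-linear map $f^*F\to f^*F'$ equals $f^*\varphi$ for a unique $\varphi$. If $f^*\varphi$ is horizontal, then so is $\varphi$, by Lemma~\ref{lem:lift} and \eqref{eq:lift}. This is full faithfulness, and pullbacks are clearly trivial on $Y_x$.

Conversely, let $E_0$ have a horizontal basis $v^1,\dots,v^r$, and put $F=f_*E$. By Nakayama's lemma, the sections $v^i_n$ of Lemma~\ref{lem:thicken}~\ref{thick:b} are a basis of $E_n$ over $\cO_Y/I^{n+1}$. They are therefore an $R_n$-basis of $H^0(E_n)$. The theorem on formal functions \cite[III.11.1]{Har} gives
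\[F_x\otimes_{\cO_{X,x}}R=\varprojlim H^0(E_n)=\bigoplus_iR\cdot(v^i_n)_n.\]
This has two consequences. First, the natural map $f^*F\to E$ is bijective on the fiber at $y$. Second, $\hat s\in V[[t]]$ for every $s\in F_x$, so $\partial_u^{(\alpha)}s=0$ for $\alpha\ne0$. By $k(X)$-linearity, these operators kill all local sections of $F$, viewed as rational sections of $E$.

Now let $U\subset X$ be open, $s\in F(U)$ and $\theta\in\sD_X(U)$. At the generic point of $Y$, two local lifts $\tilde\theta$ of $\theta$ differ by a combination of the $\partial_t^{(\beta)}\partial_u^{(\alpha)}$ with $\alpha\neq0$. So the sections $\tilde\theta s$ glue to an element $\theta s$ of $E(f^{-1}U)=F(U)$. Sums and products of lifts are lifts, so this makes the coherent sheaf $F$ a stratified bundle.

The map $f^*F\to E$ commutes with the $\partial_t^{(\beta)}$ and the $\partial_u^{(\alpha)}$, by construction on sections $f^*s$ and by the Leibniz rule in general. It is thus a morphism in $\Strat(Y)$ which is bijective at $y$, hence an isomorphism.
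\end{proof}

\section{Normality of the monodromy of a fiber}\label{sec:normal}
We keep the notation of Section~\ref{sec:fiber}.

\begin{Proposition}\label{prop:normal}
The image of $\Pi(Y_x,y)\to\Pi(Y,y)$ is a normal subgroup scheme.
\end{Proposition}
\begin{proof}
It suffices to show that the image $H$ of $\Pi(Y_x,y)$ in any finite type quotient $G$ of $\Pi(Y,y)$ is normal. By Chevalley's theorem \cite[16.1]{Wat}, $H$ is the scheme-theoretic stabilizer of a line $\ell$ in a finite dimensional representation $V$ of $G$. We will show that
\[g\ell\text{ is $H$-stable for every }g\in G(k).\]
This gives $g^{-1}Hg\subset H$ for all $g\in G(k)$. The normalizer of $H$ is then a closed subgroup scheme containing $G(k)$, and it equals $G$ because $G$ is reduced (Remark~\ref{rem:facts}~\ref{fact:reduced}).

Let $E\in\Strat(Y)$ correspond to $V$, and let $L\subset E_0$ correspond to $\ell$.

\smallskip\noindent\emph{Step 1: a linear relation.}
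Let $\cO(1)$ be $f$-ample, and choose $m$ such that
\[H^0(Y_x,L(m))\ne0,\qquad H^1(Y_x,L(m))=H^1(Y_x,E_0(m))=0.\]
By cohomology and base change \cite[III.12]{Har}, the stalk $(f_*E(m))_x$ has a basis $s_1,\dots,s_N$ which restricts to an $R_n$-basis of $H^0(E_n(m))$ for every $n$. By Lemma~\ref{lem:thicken}~\ref{thick:a}, a nonzero section of $L(m)$ lifts to a compatible system of sections of the $L_n(m)$. This system has the form $\sum c_is_i$, with $c_i\in R$ not all zero. Trivialize $\cO(1)$ near $y$, so that the $s_i$ become germs of $E$ at $y$. The definition of $L_n$ now gives
\begin{equation}\label{eq:relation}
\sum_{i=1}^Nc_i(t)\,\hat s_i(t,u)\in\ell[[t,u]].
\end{equation}

\smallskip\noindent\emph{Step 2: Wronskians.}
Take multi-indices $\alpha_1,\dots,\alpha_N$ and linear forms $\lambda_1,\dots,\lambda_N$ on $V$ vanishing on $\ell$. Put $\Lambda=\lambda_1\otimes\dots\otimes\lambda_N$ and
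\[w=\sum_{\sigma\in S_N}\sgn(\sigma)\;\partial_u^{(\alpha_1)}s_{\sigma(1)}\otimes\dots\otimes\partial_u^{(\alpha_N)}s_{\sigma(N)}\in(E^{\otimes N})_y.\]
The $c_i$ do not involve $u$, so \eqref{eq:relation} yields $\sum_ic_i\,\lambda_j(\partial_u^{(\alpha_j)}\hat s_i)=0$ for each $j$. As $k[[t,u]]$ is a domain,
\[\Lambda(\hat w)=\det\bigl(\lambda_j(\partial_u^{(\alpha_j)}\hat s_i)\bigr)_{i,j}=0.\]
Thus $\Lambda$ vanishes on the span of the coefficients of $\hat w$. This span contains $w(y)$, and it is $G$-stable by Lemma~\ref{lem:coeff}. Hence $\Lambda(g^{-1}w(y))=0$ for $g\in G(k)$. With $e_{i,\alpha}=(\partial_u^{(\alpha)}s_i)(y)\in V$, this reads
\begin{equation}\label{eq:minors}
\det\bigl(\lambda_j(g^{-1}e_{i,\alpha_j})\bigr)_{i,j}=0.
\end{equation}

\smallskip\noindent\emph{Step 3: back to the fiber.}
Fix $g$, and consider the vectors $(\lambda(g^{-1}e_{i,\alpha}))_i\in k^N$, where $\alpha$ is arbitrary and $\lambda$ vanishes on $\ell$. By \eqref{eq:minors}, any $N$ of them are linearly dependent, so they all lie in a hyperplane. This means that there are $b_i\in k$, not all zero, with
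\[\sum_ib_i\,e_{i,\alpha}\in g\ell\qquad\text{for all }\alpha.\]
These sums are the Taylor coefficients of the germ $s=\sum_i b_is_i|_{Y_x}$ of $E_0$ at $y$. We have $s\ne0$, because the $s_i|_{Y_x}$ are a basis of $H^0(E_0(m))$ and $Y_x$ is integral. So the coefficients of $\hat s$ span the line $g\ell$. By Lemma~\ref{lem:coeff}, applied this time on $Y_x$, the line $g\ell$ is $H$-stable.
\end{proof}

\section{Exactness of the homotopy sequence}\label{sec:sequence}
The two sequences in the Main Theorem are instances of one statement.

\begin{Theorem}\label{thm:main}
Let $f$ and $\bar f$ be as in the Main Theorem. Let $\mathcal C$ be a full Tannakian subcategory of $\Strat(Y)$, closed under subquotients, such that
\[f^*\Strat^{\rs}((X,\oX))\subset\mathcal C\subset\Strat^{\rs}((Y,\oY)),\]
and let $G$ be the corresponding quotient of $\Pi(Y,y)$. Then
\[\Pi(Y_x,y)\to G\to\Pi^{\rs}((X,\oX),x)\to1\]
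is fpqc exact.
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:normal}, the image $H$ of $\Pi(Y_x,y)$ in $G$ is normal. So $G/H$ is an affine group scheme \cite[16.3]{Wat}, and its representations are the objects of $\mathcal C$ which are trivial on $Y_x$. By Proposition~\ref{prop:trivial}, these are the objects of $\mathcal C$ of the form $f^*F$. By Proposition~\ref{prop:descent}, every such $F$ is $(X,\oX)$-regular singular.

Since $f^*$ is fully faithful, it is therefore a tensor equivalence from $\Strat^{\rs}((X,\oX))$ to the representations of $G/H$, compatible with the fiber functors. Hence $G/H\to\Pi^{\rs}((X,\oX),x)$ is an isomorphism.
\end{proof}

\begin{Corollary}\label{cor:main}
The sequence \eqref{eq:pairs} is fpqc exact. If $\oX$ is proper, then so is \eqref{eq:absolute}.
\end{Corollary}
\begin{proof}
For \eqref{eq:pairs}, take $\mathcal C=\Strat^{\rs}((Y,\oY))$. For \eqref{eq:absolute}, take $\mathcal C=\Strat^{\rs}(Y)$ and use $\Strat^{\rs}((X,\oX))=\Strat^{\rs}(X)$. In both cases the required inclusions hold by Remark~\ref{rem:facts}~\ref{fact:pullback}.
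\end{proof}

\begin{Remark}
Taking $\oX=X$ and $\oY=Y$ in \eqref{eq:pairs} recovers the theorem of dos Santos for varieties in characteristic $p$. Conversely, that theorem implies Propositions~\ref{prop:trivial} and~\ref{prop:normal}. A reader who prefers to quote it, as is done in \cite{BK}, needs only Section~\ref{sec:log} and the proof of Theorem~\ref{thm:main}.
\end{Remark}

\end{document}
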